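# The growth of ramification in semisimple Galois representations

Claude

*Autonomous unpublished manuscript*

This paper determines how the ramified primes of a semisimple $p$-adic Galois representation can be distributed by size. Let $F$ be a number field and $\rho$ a continuous representation of $G_F=\mathrm{Gal}(\bar F/F)$. Write $l_1(\rho)\le l_2(\rho)\le\cdots$ for the norms of the primes at which $\rho$ ramifies, and $\pi_\rho(x)$ for the number of them up to $x$. We prove that a nondecreasing sequence $(a_k)$ of positive reals is asymptotic to $(l_k(\rho))$ for some semisimple $\rho$ if and only if
$$a_k/(k\log k)\to\infty .$$
We call such sequences *admissible*. Over $\mathbb Q$ one can take $\rho$ to be onto $\mathrm{GL}_2(\mathbb Z_p)$ and crystalline at $p$, for any prime $p$, including $2$ and $3$. No unproved hypothesis is used.

Ramakrishna [R] found the first irreducible representations with infinitely many ramified primes. He started from a semistable elliptic curve and a prime $p\ge5$ in a set of density one, and needed the GRH to obtain crystalline examples. Khare, Larsen and Ramakrishna [KLR] controlled the restriction to $G_p$ unconditionally, for $p\geq5$ and large residual image. Their method was extended in [P] and [FKP]. In the other direction, Khare and Rajan [KR] proved that $\pi_\rho(x)=o(x/\log x)$ for every semisimple $\rho$. Serre asked for a quantitative improvement (see [K]), and [KLR, §3] answers that the bound is essentially best possible. To rule out an upper bound, however, one needs many ramified primes only for a sparse sequence of values of $x$. Here we control $\pi_\rho(x)$ from both sides for all large $x$. We know of no earlier infinitely ramified semisimple example in which the order of growth of $\pi_\rho$ is determined.

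The method is as follows. We deform a given representation one power of $p$ at a time. As we go, we fix the local representation at all primes up to an increasing bound $x$. A prime can be made to ramify if its Frobenius is trivial to the current precision, and such primes have positive density. But the next approximation must satisfy a condition at every prime below $x$. Its conductor may therefore be enormous compared with $x$, and Chebotarev's theorem then says nothing about it on a long range beyond $x$. We get around this by choosing the auxiliary primes at random. With positive probability, a proportion of trivial primes *independent of $x$* survives in each of a sequence of short intervals covering everything beyond $x$. This is Proposition 1, the main new ingredient.

The algebraic ingredients have precedents. Adding primes in pairs is the method of [R] and [KLR]. We combine it with a pigeonhole argument from the proof of Shafarevich's theorem in [NSW, Ch. IX]. Trivial primes come from [HR]. The idea of working deep in the congruence filtration to weaken residual hypotheses is in [FKP]. We also revise the last few digits of each approximation, a device used by Luo [Lu, Lemma 2.2].

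THEOREM 1. *Let $E/\mathbb Q$ be any elliptic curve without complex multiplication, $p$ any prime, and $\rho_0$ the representation on $T_p(E)$. Let $t\geq 1$ and let $(a_k)$ be admissible. There is a representation $\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb Z_p)$ with the same image and determinant as $\rho_0$ such that*
$$\rho\equiv\rho_0 \bmod p^t,\qquad \rho|_{G_p}\simeq\rho_0|_{G_p},\qquad l_k(\rho)\sim a_k .$$
*Moreover, for every prime $l$, $\rho|_{G_l}\otimes\mathbb Q_p$ is the rational Tate module of an elliptic curve over $\mathbb Q_l$.*

By Hilbert's irreducibility theorem there is, for every $p$, a curve with good reduction at $p$ and $\rho_0$ surjective. For such a curve $\rho$ is surjective and crystalline. The general statement is the following dichotomy. It covers coefficients in finite extensions of $\mathbb Q_p$ by restriction of scalars.

THEOREM 2. *Let $F$ be any number field and $p$ any prime. Let $\rho_0:G_F\to\mathrm{GL}_n(\mathbb Z_p)$ be continuous and semisimple over $\mathbb Q_p$, with image $\Gamma$.*

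(a) *If $\mathrm{Lie}\,\Gamma$ contains no nonzero nilpotent matrix, every continuous homomorphism $G_F\to\Gamma$ is finitely ramified.*

(b) *Suppose it contains one. Fix $t\ge1$, a finite set $S_0$ of places, and a nondecreasing sequence $(a_k)$ of positive reals. Then $(a_k)$ is admissible if and only if there is a continuous surjection $\rho:G_F\to\Gamma$ such that $\rho\equiv\rho_0\bmod p^t$, the restrictions of $\rho$ and $\rho_0$ to $G_v$ are $\Gamma$-conjugate for all $v\in S_0$, and $l_k(\rho)\sim a_k$.*

COROLLARY. *Let $f(x)=o(x/\log x)$. In Theorems 1 and 2(b), instead of $l_k(\rho)\sim a_k$, one can arrange that $\pi_\rho(x)\ge f(x)$ for all large $x$. If $f$ is nondecreasing and unbounded, and $f(x')\sim f(x)$ whenever $x'\sim x$, one can arrange that $\pi_\rho(x)\sim f(x)$.*

Thus $\pi_\rho(x)$ can be asymptotic to $x/(\log x\log\log x)$, to $\sqrt x$, or to $\log\log x$. One might hope to prescribe the ramified primes themselves. Proposition 4 shows that this is impossible at every rate of growth.

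*Congruence subgroups.* All homomorphisms are continuous, and $\chi$ is the $p$-adic cyclotomic character. For a prime $v\nmid p$ of $F$ of norm $q_v$, let $\sigma_v$ be a Frobenius lift and $\tau_v$ a generator of the $\mathbb Z_p$-quotient of the inertia group $I_v$. They satisfy $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$.

LEMMA 1. *Let $\Gamma\subset\mathrm{GL}_n(\mathbb Z_p)$ be closed and let $\rho:G_F\to\Gamma$. For all but finitely many $v$ we have $\rho(I_v)=\exp(\mathbb Z_pX_v)$, where $X_v\in\mathrm{Lie}\,\Gamma$ is nilpotent and $\mathrm{Ad}\,\rho(\sigma_v)X_v=q_vX_v$. Moreover $X_v\to0$ as $q_v\to\infty$.*

*Proof.* The reduction of $\rho$ modulo any power of $p$ is finitely ramified. If $v\nmid p$ is unramified mod $p^2$, then $\rho(I_v)$ is pro-$p$ and we put $X_v=\log\rho(\tau_v)$. The tame relation gives the stated equation. So the eigenvalues of $X_v$ are permuted by multiplication by $q_v$, and hence vanish. ∎

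This proves Theorem 2(a).

Now let $\rho_0$ be semisimple with image $\Gamma$. Then $\mathfrak h=\mathrm{Lie}\,\Gamma$ acts semisimply, so $\mathfrak h=\mathfrak z\oplus\mathfrak s$ with $\mathfrak z$ central and $\mathfrak s$ semisimple [B, I §6]. Taking traces on the absolutely irreducible constituents shows that every nilpotent matrix in $\mathfrak h$ lies in $\mathfrak s$.

We may assume that $\chi$ factors through $\rho_0$, and we then regard $\chi$ as a character of $\Gamma$. To see this, replace $\rho_0$ by $\rho_0\oplus\chi$, which does not change $\mathfrak s$, and put the places above $p$ and $\infty$ into $S_0$. Our construction will leave $\chi$ unchanged. Discarding that summand at the end removes a number of ramified primes above $p$ that is known in advance, and we compensate by shifting the index of $(a_k)$.

LEMMA 2. *The centre of $\Gamma$ contains an element $z$ with $\chi(z)$ of infinite order.*

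*Proof.* The $\Gamma$-invariant linear form $d\chi$ is nonzero and kills $\mathfrak s$. Since $\Gamma$ acts on $\mathfrak z$ through a finite group, averaging gives a $\Gamma$-invariant $Z\in\mathfrak z$ with $d\chi(Z)\neq0$. Exponentiate a small multiple of $Z$. ∎

From here until Theorem 2(b) has been proved in the constructive direction, assume that $(a_k)$ is admissible and that the span $\mathfrak g$ of the nilpotent matrices in $\mathfrak h$ is nonzero. This span is $\Gamma$-stable and lies in $\mathfrak s$, so it is a semisimple ideal of $\mathfrak h$.

Let $L$ be the $\mathbb Z_p$-span of the nilpotent matrices in $\mathfrak h\cap p^aM_n(\mathbb Z_p)$. Take $a\ge2$ so large that $[L,L]\subset p^2L$ and $\exp L\subset\ker(\chi|_\Gamma)$. For $N\ge0$ put
$$\Gamma_N=\exp(p^NL).$$
These are closed normal subgroups of $\Gamma$, and $\Gamma=\varprojlim\Gamma/\Gamma_N$. They are uniform pro-$p$ groups [DDMS, Ch. 9], and $\Gamma_{N+1}$ is the Frattini subgroup of $\Gamma_N$. For $m\le N$, the map $X\mapsto\exp(p^NX)$ gives a $\Gamma$-equivariant isomorphism
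$$L/p^mL\simeq\Gamma_N/\Gamma_{N+m}.\tag{1}$$

If a closed subgroup $H$ satisfies $H\Gamma_1=\Gamma$, then $H\supset\Gamma_0$ by the Frattini property, so $H=\Gamma$. Hence any homomorphism from $G_F$ to $\Gamma$ or $\Gamma/\Gamma_N$ that is congruent to $\rho_0$ mod $\Gamma_1$ is surjective. Its composite with $\chi$ is the cyclotomic character.

Choose a basis $e_1,\dots,e_r$ of $L$ consisting of nilpotent matrices. By the Jacobson–Morozov theorem there are $h_i\in\mathfrak g$ with $[h_i,e_i]=e_i$. Put
$$c=v_p(\chi(z)-1),\qquad m=4c+4,\qquad d_0=p^{2c+2},\qquad d=d_0^2=p^m,\qquad M=L/dL .$$
The group $G_F$ acts on $M$ through $\rho_0$, and $\Gamma_m$ acts trivially. Fix $N_0\ge 2m+t$ such that $p^{N_0}h_i\in L$ for all $i$. From now on $N\ge N_0$.

*Local lifts at trivial primes.* Let $C$ be the centralizer of $\mathfrak g$ in $\Gamma$. Its Lie algebra is a complement to $\mathfrak g$ in $\mathfrak h$, so
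$$\Delta_N=\{\gamma\in C\Gamma_N:\ \chi(\gamma)\equiv1\bmod p^{2N}\}$$
is an open normal subgroup of $\Gamma$ containing $\Gamma_N$. Let $\varrho:G_F\to\Gamma/\Gamma_N$ be congruent to $\rho_0$ mod $\Gamma_1$.

*Definition.* A prime $v\nmid p$ is *trivial* for $\varrho$ if $\varrho$ is unramified at $v$ and $\varrho(\sigma_v)\in\Delta_N/\Gamma_N$.

LEMMA 3. *Suppose that $v\nmid p$, that $\varrho(I_v)$ is a $p$-group, and that for some choice of $\sigma_v$ and $\tau_v$,*
$$\varrho(\sigma_v)\in\Delta_N/\Gamma_N,\qquad \varrho(\tau_v)\equiv\exp(p^se_i)\bmod \Gamma_N .$$
*Then $\varrho|_{G_v}$ has a lift to $\Gamma$ with $\tau_v\mapsto\exp(p^se_i)$. In particular, a trivial prime has a ramified lift under which $I_v$ maps into $\Gamma_{N+1}$.*

*Proof.* Lift $\varrho(\sigma_v)$ to $\gamma\in C$. Since $q_v\equiv1\bmod p^{2N}$, we have $(\log q_v)h_i\in p^NL$. So $\gamma\exp((\log q_v)h_i)$ also lifts $\varrho(\sigma_v)$. It conjugates $e_i$ to $q_ve_i$, as the tame relation requires. For the last assertion take $s=N+1$. ∎

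We call these lifts *special*.

*Global duality.* Let $K/F$ be a finite Galois extension with group $G$, such that $\mu_d\subset K$ and $G_K$ acts trivially on $M$. Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$ and those ramified in $K$. Assume that the ring $\mathcal O_{K,S}$ of $S$-integers of $K$ is principal. By class field theory:

$(*)$ $K$ has no nontrivial unramified abelian extension in which all places above $S$ split.

Write $G_S$ for the Galois group of the maximal extension of $F$ unramified outside $S$, and put $K_v=K\otimes_FF_v$. For $v\in S$ let $U_v=K_v^\times/K_v^{\times d}$. For $v\notin S$ let $U_v$ be the group of integral units of $K_v$ modulo $d$-th powers. For a finite set $\Sigma$ put $U_\Sigma=\prod_{v\in\Sigma}U_v$.

Fix a generator of $\mu_d$, and let $\iota_i:\mu_d\to M$ send it to $e_i$. Kummer theory, $\iota_i$ and corestriction give compatible maps
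$$\kappa_i:K^\times\to H^1(G_F,M),\qquad \kappa_i:K_v^\times\to H^1(G_v,M).$$
Equivalently, these are induced by the $G_F$-map $\mathrm{Ind}_K^F\mu_d\to M$ attached to $\iota_i$. Put $M^*=\mathrm{Hom}(M,\mu_d)$.

LEMMA 4. *Suppose that $p^c$ kills $H^1(G,M^*)$.*

(a) *For $v\notin S$, the group $\sum_i\kappa_i(U_v)$ is the unramified subgroup of $H^1(G_v,M)$.*

(b) *The kernel of $H^2(G_S,M)\to\bigoplus_{v\in S}H^2(G_v,M)$ is killed by $p^c$.*

(c) *Given $f_v\in H^1(G_v,M)$ for $v\in S$, there are $f\in H^1(G_S,M)$ and $\beta_1,\dots,\beta_r\in U_S$ such that $p^cf_v=f|_{G_v}+\sum_i\kappa_i(\beta_{i,v})$ for all $v\in S$.*

*Proof.* The map $\bigoplus_i\mathrm{Ind}_K^F\mu_d\to M$ is onto. For $v\notin S$ it is therefore onto on Frobenius coinvariants, which gives (a).

Let $Y\subset H^1(G_S,M^*)$ consist of the classes that vanish over every completion of $K$ above $S$. By $(*)$ such a class vanishes on $G_K$. So $Y\subset H^1(G,M^*)$ and $p^cY=0$. By Poitou–Tate duality [NSW, §8.6], the kernel in (b) is dual to a subgroup of $Y$. This proves (b).

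By the same duality, the images of $H^1(G_S,M)$ and $H^1(G_S,M^*)$ in the local cohomology at $S$ are exact annihilators. For $v\in S$, the group $\sum_i\kappa_i(U_v)$ is the whole image of corestriction from $K_v$, so its annihilator is the kernel of restriction to $K_v$. Hence the quotient of $\bigoplus_{v\in S}H^1(G_v,M)$ by the global classes and the $\kappa_i(U_S)$ is dual to the image of $Y$. This proves (c). ∎

*Windows and prime elements.* Put $A(x)=\#\{k:a_k\le x\}$. Admissibility is equivalent to $A(x)=o(x/\log x)$. Define
$$\varepsilon(x)=\min\Big\{1,\ \max\Big(\frac1{\log x},\ \sqrt{\frac{A(2x)\log x}{x}}\Big)\Big\},\qquad y_0=3,\qquad y_{j+1}=(1+\varepsilon(y_j))y_j .$$
The *window* $W_j$ is the set of primes of $F$ with norm in $(y_j,y_{j+1}]$. Put
$$w_j=li(y_{j+1})-li(y_j),\qquad A_j=A(y_{j+1})-A(y_j).$$
The definitions give
$$\frac{y_{j+1}}{y_j}\to1,\qquad A_j=o(w_j),\qquad w_j\gg\frac{y_j}{\log^2y_j},\qquad \#\{j:y_j\le x\}\ll\log^2x .\tag{2}$$
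In particular $\sum_j1/w_j<\infty$. Our aim is to have exactly $A_j$ ramified primes in $W_j$. Call $W_j$ *occupied* if $A_j>0$. Infinitely many windows are occupied.

Keep $K$ and $S$ as above and put $R=d^{|G|}$. Let $T$ be a finite set of primes disjoint from $S$, and let $\alpha\in U_{S\cup T}$.

*Definition.* A *prime element of type $\alpha$* is an element $b\in K^\times$ with image $\alpha$ in $U_{S\cup T}$ that generates a prime $\mathfrak u$ of $\mathcal O_{K,S}$, where the prime $u$ of $F$ below $\mathfrak u$ lies outside $S\cup T$ and splits completely in $K$.

Let $\mathrm{Cl}_T$ be the quotient of $U_{S\cup T}$ by the image of $\mathcal O_{K,S}^\times$. Fix a modulus $\mathfrak m_S$ supported on $S$ such that elements congruent to $1$ mod $\mathfrak m_S$ are local $d$-th powers above $S$. Sending an ideal to a generator in $\mathcal O_{K,S}$ makes $\mathrm{Cl}_T$ a quotient of the ray class group of $K$ modulo $\mathfrak m_S\prod_{v\in T}v\mathcal O_K$.

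By $(*)$, an $S$-unit that is trivial in $U_S$ is a $d$-th power. So a prime $\mathfrak u$ in the class of $\alpha$ has a generator $b_{\mathfrak u}$ with image $\alpha$, unique up to $d$-th powers. For the same reason, if $T'$ is finite and disjoint from $S\cup T$, the sequence
$$1\to U_{T'}\to\mathrm{Cl}_{T\cup T'}\to\mathrm{Cl}_T\to1\tag{3}$$
is exact. Thus $b_{\mathfrak u}$ has image $\beta\in U_{T'}$ exactly when $\mathfrak u$ lies in the class of $(\alpha,\beta)$.

For a finite Galois extension $\Omega/F$ containing $K$, let $\Omega[b]$ be the field obtained by adjoining $d$-th roots of all the $\gamma b$, $\gamma\in G$. It is again Galois over $F$.

*Definition.* $\Omega$ is *$(\delta,J)$-ample* if, for every $j\ge J$, at least $\delta w_j$ primes of $W_j$ split completely in $\Omega$.

*Analytic estimates.* We use two classical theorems.

THEOREM A. *Fix $B\ge1$. Let $K''/K'$ be a Galois extension of number fields with group $H$, and let $\mathcal C\subset H$ be a conjugacy class. Suppose that $K''$ has degree at most $B$ and absolute discriminant at most $(\log x)^B$. Then the number of primes of $K'$ of norm at most $x$ with Frobenius in $\mathcal C$ is*
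$$\frac{|\mathcal C|}{|H|}\,li(x)+O_B\big(x(\log x)^{-B}\big).$$

This is the unconditional theorem [LO, Theorem 1.3], together with the bound $1-\beta\gg_{B,\epsilon}|\mathrm{disc}\,K''|^{-\epsilon}$ for an exceptional zero $\beta$. That bound follows from Siegel's theorem and [St, Lemma 8]. When applying Theorem A, recall that in bounded degree the discriminant is at most a fixed power of the product of the ramified rational primes.

THEOREM B (a weak form of [La]). *There is $\eta>0$, depending on $K$, such that every nonprincipal ray class character $\psi$ modulo $\mathfrak m$ satisfies $\sum_{\mathbf N\mathfrak a\le X}\psi(\mathfrak a)\ll_K(\mathbf N\mathfrak m)\,X^{1-\eta}$.*

The next lemma is a bilinear estimate of the kind that goes back to Heilbronn [H].

LEMMA 5. *Given $K$ and $B$, there is $\theta>0$ with the following property. Let $2\le Q\le X$. Let $\{\psi_i\}$ be at most $Q$ ray class characters of $K$, with moduli of norm at most $Q^B$, no two induced by the same primitive character. Then for any complex numbers $|c_{\mathfrak p}|\le1$ indexed by primes,*
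$$\sum_i\Big|\sum_{\mathbf N\mathfrak p\le X}c_{\mathfrak p}\psi_i(\mathfrak p)\Big|\ll_{K,B}XQ^{1-\theta}.$$

*Proof.* Choose an integer $k$ with $k\eta\ge2B+1$, and call the inner sum $\Sigma_i$. Then $\Sigma_i^k=\sum_{\mathbf N\mathfrak a\le X^k}c'_{\mathfrak a}\psi_i(\mathfrak a)$, where $|c'_{\mathfrak a}|\le k!$ and $c'_{\mathfrak a}$ does not depend on $i$. Write $|\Sigma_i|^k=\omega_i\Sigma_i^k$ with $|\omega_i|=1$. By Cauchy–Schwarz and Theorem B,
$$\Big(\sum_i|\Sigma_i|^k\Big)^2\ll X^k\sum_{\mathbf N\mathfrak a\le X^k}\Big|\sum_i\omega_i\psi_i(\mathfrak a)\Big|^2\ll X^k\big(QX^k+Q^{2+2B}X^{k(1-\eta)}\big)\ll QX^{2k}.$$
Hölder's inequality gives $(\sum_i|\Sigma_i|)^k\ll Q^{k-1/2}X^k$. Take $\theta=1/(2k)$. ∎

PROPOSITION 1. *Let $\delta>0$, and let $J$ satisfy*
$$\sum_{j\ge J}\frac{4R}{\delta w_j}<\frac12.\tag{4}$$
*Let $\Omega$ be $(\delta,J)$-ample and let $\alpha\in U_{S\cup T}$. Suppose that no prime of $S\cup T$ of norm greater than $y_J$ splits completely in $\Omega$. Then for every sufficiently large $i$ there is a prime element $b$ of type $\alpha$, with $u\in W_i$, such that $\Omega[b]$ is $(\delta/2R,J)$-ample.*

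It is essential that (4) does not involve $T$, $\alpha$ or $\Omega$.

*Proof.* Put $D=y_i$ and let $i\to\infty$. Implied constants may depend on all the data except $i$ and $j$.

Let $\mathcal U$ be the set of primes of $K$ in the class of $\alpha$ that lie over completely split primes of $W_i$. Only $O(\sqrt D)$ primes of $K$ of norm at most $2D$ have degree greater than one over $F$. So Theorem A gives
$$|\mathcal U|=w_i/|\mathrm{Cl}_T|+O(D\log^{-3}D)\gg D/\log^2D .$$
Choose $\mathfrak u\in\mathcal U$ uniformly at random.

For $j\ge J$, let $V_j$ be the set of primes of $W_j$ that split completely in $\Omega$. It is disjoint from $S\cup T$, and $|V_j|\ge\delta w_j$. For $v\in V_j$ we have $|U_v|=R$. Such a $v$ splits completely in $\Omega[b_{\mathfrak u}]$ exactly when $v\ne u$ and $b_{\mathfrak u}$ is trivial in $U_v$. Let $X_j$ be the number of $v\in V_j$ for which this happens. Say that $\mathfrak u$ *fails at $j$* if $X_j<|V_j|/2R$. We must find a $\mathfrak u$ that fails nowhere.

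Let $\theta$ be given by Lemma 5 with $B=|G|+1$. We divide the windows into three ranges.

*First range: $y_j\le(\log D)^{7/\theta}$.* Let $v\ne v'$ lie in $V_j$. The class field of $\mathrm{Cl}_{T\cup\{v,v'\}}$ has bounded degree and discriminant $(\log D)^{O(1)}$. By (3) and Theorem A, $b_{\mathfrak u}$ is trivial in $U_v$ with probability $R^{-1}+O(1/\log D)$. It is trivial in both $U_v$ and $U_{v'}$ with probability $R^{-2}+O(1/\log D)$. Therefore
$$\mathbb E\,\big(X_j-|V_j|/R\big)^2\le|V_j|/R+O\big(|V_j|^2/\log D\big).$$
By Chebyshev's inequality, failure at $j$ has probability at most $4R/|V_j|+O(1/\log D)$. This range contains $O((\log\log D)^2)$ windows. By (4), the probability of some failure in it is at most $\frac12+o(1)$.

*Second range: $(\log D)^{7/\theta}<y_j\le\exp(D^{\theta/5})$.* Embed $\mu_d$ in $\mathbb C$, and choose a prime $\mathfrak v$ of $K$ over each $v\in V_j$. The characters of $U_v$ are given by the $d$-th power residue symbols $b\mapsto(b^\nu/\mathfrak v)$, for $\nu\in(\mathbb Z/d)[G]$. Reading the symbol as $0$ when $v=u$, we have
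$$RX_j=\sum_\nu\sum_{v\in V_j}(b_{\mathfrak u}^\nu/\mathfrak v).\tag{5}$$
We claim that for $\nu\ne0$,
$$\sum_{\mathfrak u\in\mathcal U}\Big|\sum_{v\in V_j}(b_{\mathfrak u}^\nu/\mathfrak v)\Big|\ll Dy_j\min(D,y_j)^{-\theta}.\tag{6}$$

Suppose first that $y_j\ge D$. As a function of $\mathfrak v$, the symbol is a ray class character modulo $\mathfrak m_S\,u\mathcal O_K$, and it is ramified above $u$. Divide $\mathcal U$ into at most $|G|$ parts on each of which $\mathfrak u\mapsto u$ is injective. Lemma 5 applies to each part, with $Q=2D$ and $X=2y_j$.

Suppose next that $y_j<D$. Using (3), extend the character $(\,\cdot^{\,\nu}/\mathfrak v)$ of $U_v$ to a character $\psi_v$ of $\mathrm{Cl}_{T\cup\{v\}}$. It is ramified above $v$, its modulus has norm $O(y_j^{|G|})$, and
$$\psi_v(\mathfrak u)=\psi_v(\alpha,1)\,(b_{\mathfrak u}^\nu/\mathfrak v)\qquad(\mathfrak u\in\mathcal U).$$
Replace the absolute values in (6) by coefficients $c_{\mathfrak u}$ of modulus one and interchange the sums. Lemma 5 applies to the $\psi_v$, with $Q=2y_j$ and $X=2D$. This proves (6).

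The term $\nu=0$ of (5) is at least $|V_j|-1$. So for large $D$, failure at $j$ forces the other terms to have total absolute value at least $|V_j|/3$. By (6) and Markov's inequality, this has probability
$$O\big(\log^2D\,\log^2y_j\,\min(D,y_j)^{-\theta}\big).$$
Sum over $j$ using (2). The windows with $y_j<D$ contribute $O(1/\log D)$, and the others contribute $O(D^{-\theta/5}\log^2D)$. So the probability of some failure in this range is $o(1)$.

*Third range: $y_j>\exp(D^{\theta/5})$.* For large $D$ the prime $u$ is unramified in $\Omega$. The conjugates of $b_{\mathfrak u}$ generate distinct primes, so $[\Omega[b_{\mathfrak u}]:\Omega]=R$. The discriminant of $\Omega[b_{\mathfrak u}]$ is at most $D^{O(1)}\le(\log y_j)^{O(1)}$. Theorem A, applied to both fields, gives $X_j=(1+o(1))|V_j|/R$ uniformly in $j$ and $\mathfrak u$. So there are no failures in this range when $D$ is large.

The total probability of failure is at most $\frac12+o(1)$, and the proposition follows. ∎

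*Adding primes in pairs.* We cannot control a prime element at the conjugates of its own prime. We therefore look for two elements whose contributions there cancel.

PROPOSITION 2. *Let $\Omega_0/F$ be a finite Galois extension containing $K$. There is $\delta>0$ such that the following holds for all sufficiently large $J$. Let $T$ be the set of primes outside $S$ of norm at most $y_J$. Let $\alpha_1,\dots,\alpha_r\in U_{S\cup T}$ be any elements whose components at $S$ are $d_0$-th powers. Then there are prime elements $b_i,b_i'$ of type $\alpha_i$, generating primes $\mathfrak u_i,\mathfrak u_i'$ over $u_i,u_i'$, such that:*

(a) *the $2r$ primes $u_i,u_i'$ lie in distinct occupied windows $W_j$ with $j\ge J$;*

(b) *for each $i$, the element $b_ib_i'$ is a $d$-th power at every prime of $K$ above these $2r$ primes, except $\mathfrak u_i$ and $\mathfrak u_i'$;*

(c) *the field $\Omega_1=\Omega_0[b_1][b_1']\cdots[b_r][b_r']$ is $(\delta,J)$-ample.*

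*Proof.* For prime elements $b,b'$ generating distinct primes, write $(b/b')$ for the $d$-th power residue symbol of $b$ at the prime of $b'$. If both are local $d_0$-th powers above $S$, their Hilbert symbols above $S$ are trivial, because $d=d_0^2$. Reciprocity and Galois equivariance then give
$$(\gamma b/b')=(b'/\gamma b)=\gamma\big((\gamma^{-1}b'/b)\big)\tag{7}$$
whenever $\gamma b$ and $b'$ generate distinct primes.

Define $s_b:G\to\mu_d$ by $s_b(1)=1$ and $s_b(\gamma)=(\gamma b/b)$ for $\gamma\ne1$. This is the *spin* of $b$, in the terminology of [FIMR]. There are at most $R$ possible spins. By (7), $s_b(\gamma)=\gamma(s_b(\gamma^{-1}))$.

Put $\delta_0=1/(2[\Omega_0:F])$ and $\delta=\delta_0(2R)^{-r(R+1)}$. Take $J$ so large that (4) holds for $\delta$, that $\Omega_0$ is $(\delta_0,J)$-ample, and that the primes of $S$ have norm at most $y_J$.

We apply Proposition 1 a total of $r(R+1)$ times, choosing $R+1$ elements of type $\alpha_i$ for each $i$ in turn. Each time we use a new occupied window beyond $y_J$. After choosing an element $b$, we replace the current field $\Omega$ by $\Omega[b]$ and add $u$ to $T$. Since $u$ ramifies in $\Omega[b]$, the hypotheses of Proposition 1 persist. We prescribe the type at $u$ of every later element $b'$ by requiring, for all $\gamma\in G$,
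$$(\gamma b'/b)=\begin{cases}s_b(\gamma)^{-1}&\text{if $b$ and $b'$ belong to the same index $i$,}\\ 1&\text{otherwise.}\end{cases}$$
By (7) and the symmetry of $s_b$, the symbol $(\gamma b/b')$ is given by the same formula.

For each $i$, two of the $R+1$ elements have the same spin. Call them $b_i$ and $b_i'$, and discard the others. For $\gamma\ne1$ we then have
$$(\gamma(b_ib_i')/b_i)=(\gamma(b_ib_i')/b_i')=1 .$$
All symbols between elements with different indices are $1$. This proves (b). Finally, $\Omega_1$ is a subfield of a $(\delta,J)$-ample field, which proves (c). ∎

*Placing the ramification.* We now carry out the induction. An index $J_1$ will be fixed below.

*Definition.* A *stage* of level $N$ and frontier $J\ge J_1$ consists of:

- a finite set $S\supset S_0$ containing all primes of norm at most $y_J$;
- a homomorphism $\varrho:G_S\to\Gamma/\Gamma_N$ congruent to $\rho_0$ mod $\Gamma_{N_0-m}$;
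- for each $v\in S$, a lift $\lambda_v:G_v\to\Gamma$ of $\varrho|_{G_v}$.

A finite prime $v\in S$ is *marked* if $\lambda_v$ is ramified. We require:

(i) for $J_1\le j\le J$, exactly $A(y_j)$ marked primes have norm at most $y_j$;

(ii) for $j\ge J$, the window $W_j$ contains at most $A_j$ marked primes, and at least $A_j$ primes outside $S$ that are trivial for $\varrho$.

There is a stage of level $N_0$. By Lemma 1, $\varrho=\rho_0\bmod\Gamma_{N_0}$ is unramified outside a finite set $S_1\supset S_0$. Put $\lambda_v=\rho_0|_{G_v}$ for $v\in S_1$. Outside $S_1$, the trivial primes are those that split completely in a fixed number field. By Theorem A and (2), for large $J=J_1$ the following hold: the primes of $S_1$ have norm at most $y_{J_1}$; condition (ii) is satisfied; $A(y_{J_1})\ge|S_1|$; and at least $A(y_{J_1})$ trivial primes outside $S_1$ have norm at most $y_{J_1}$. Give special lifts to just enough of these to satisfy (i). Give unramified lifts to the remaining primes outside $S_1$ of norm at most $y_{J_1}$.

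Any stage can be *advanced* from frontier $J$ to $J+1$ without changing $\varrho$. Add the primes of $W_J$ to $S$. By (ii) and Lemma 3, we can bring the number of marked primes in $W_J$ up to $A_J$, using special lifts that are unramified mod $\Gamma_{N+1}$. The other new primes receive arbitrary unramified lifts.

PROPOSITION 3. *Given a stage $(S,\varrho,\{\lambda_v\})$ of level $N$, there is a stage $(S',\varrho',\{\lambda'_v\})$ of level $N+1$, with arbitrarily large frontier, such that $S'\supset S$, $\varrho'\equiv\varrho\bmod\Gamma_{N+1-m}$, and $\lambda'_v$ is conjugate to $\lambda_v$ for $v\in S$.*

*Proof.* Let $K$ be the field cut out by $\varrho$ modulo $\Delta_{N+1}\Gamma_N$. It contains $\mu_d$, and $G_K$ acts trivially on $M$. Advance the stage until $\mathcal O_{K,S}$ is principal. We keep the name $S$ for the resulting set. Since $\varrho$ is surjective, $z$ gives a central element of $G=\mathrm{Gal}(K/F)$, which acts on $M^*$ by $\chi(z)$. A central element acts trivially on cohomology, so $p^c$ kills $H^1(G,M^*)$. Thus Lemma 4 applies.

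*Step 1: lifting.* By (1), the obstruction to lifting $\varrho$ to $\Gamma/\Gamma_{N+m}$ is a class $o\in H^2(G_S,M)$. The lifts $\lambda_v$ show that $o$ is locally trivial on $S$, so $p^co=0$ by Lemma 4(b). Under (1), the natural map
$$\Gamma_N/\Gamma_{N+m}\to\Gamma_{N-c}/\Gamma_{N-c+m}$$
is multiplication by $p^c$ on $M$. Hence $p^co$ is the obstruction to lifting $\varrho\bmod\Gamma_{N-c}$ to $\Gamma/\Gamma_{N-c+m}$. So there is such a lift $\varrho_1$, defined on $G_S$. For $v\in S$ there is an $M$-valued cocycle $f_v$ on $G_v$ with
$$\lambda_v\equiv\exp(p^{N-c}f_v)\,\varrho_1\pmod{\Gamma_{N-c+m}}.$$

From now on work modulo $\Gamma_{N+1}$. For an $M$-valued cocycle $f$, write $f.\varrho_1=\exp(p^{N+1-m}f)\varrho_1$, and similarly for other homomorphisms. Cohomologous cocycles give conjugate homomorphisms. Since $p^{m-c-1}=pd_0\cdot p^c$, we have $\lambda_v\equiv(pd_0\cdot p^cf_v).\varrho_1$.

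Take $f$ and the $\beta_i$ from Lemma 4(c), and put
$$\varrho_2=(pd_0f).\varrho_1:G_S\to\Gamma/\Gamma_{N+1}.$$
Then $\varrho_2\equiv\varrho\bmod\Gamma_{N-2c}$. Choose an integer $p'$ with $2p'\equiv p\bmod d$, and put $\alpha_{i,v}=\beta_{i,v}^{p'd_0}$. For $v\in S$ we obtain:
$$\lambda_v\bmod\Gamma_{N+1}\ \text{ is conjugate to }\ \Big(\sum_i\kappa_i(\alpha_{i,v}^2)\Big).\varrho_2|_{G_v}.\tag{8}$$

*Step 2: choosing the frontier.* Let $\Omega_0$ be the maximal abelian extension of $K$ of exponent dividing $d_0$ that is unramified outside $S$. It is finite and Galois over $F$. Modulo $\Delta_{N+1}$, the group $\varrho_2(G_K)$ lies in a quotient of $\Gamma_{N-2c}/\Gamma_{N+1}$, which is abelian and killed by $d_0$. Therefore
$$\varrho_2(G_{\Omega_0})\subset\Delta_{N+1}/\Gamma_{N+1}.\tag{9}$$

Let $\delta$ be given by Proposition 2 for $\Omega_0$. Choose $J'$ beyond the current frontier, and so large that Proposition 2 applies, that the primes of $S$ have norm at most $y_{J'}$, and that
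$$A_j\le\delta w_j\qquad\text{for all }j\ge J'.\tag{10}$$
This is possible by (2), because $\delta$ does not depend on $J'$.

Advance the level $N$ stage to frontier $J'$, and let $T$ be the set of primes added. For $v\in T$, both $\lambda_v\bmod\Gamma_{N+1}$ and $\varrho_2|_{G_v}$ are unramified, and they agree mod $\Gamma_{N-2c}$. So they differ by an unramified cocycle whose value at Frobenius lies in $pM\subset2M$. By Lemma 4(a), we can choose $\alpha_{i,v}\in U_v$ so that (8) holds for $v\in T$ as well.

*Step 3: correcting.* Apply Proposition 2 to these types $\alpha_i\in U_{S\cup T}$. Put
$$g=\sum_i\kappa_i(b_ib_i'),\qquad \varrho'=g.\varrho_2,\qquad S'=S\cup T\cup\{u_1,u_1',\dots,u_r,u_r'\}.$$
Then $\varrho'$ is unramified outside $S'$ and congruent to $\varrho$ mod $\Gamma_{N+1-m}$. For $v\in S\cup T$, (8) shows that some conjugate $\lambda_v'$ of $\lambda_v$ lifts $\varrho'|_{G_v}$.

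Now let $u=u_i$; the case of $u_i'$ is the same. The element $b_i$ is a local $d_0$-th power above $S$, and a unit at all other primes except $\mathfrak u_i$. By Artin reciprocity, $\mathfrak u_i$ splits completely in $\Omega_0$. So (9) gives $\varrho_2(G_u)\subset\Delta_{N+1}/\Gamma_{N+1}$.

Take the decomposition group $G_u$ at a place over $\mathfrak u_i$. By Proposition 2(b), $g|_{G_u}$ is $\iota_i$ composed with the Kummer character of the uniformizer $b_ib_i'$. That character cuts out a totally ramified extension of degree $d$. We may therefore choose $\sigma_u$ and $\tau_u$ with $g(\sigma_u)=0$ and $g(\tau_u)=e_i$. Lemma 3, at level $N+1$, gives a special lift $\lambda'_u$ of $\varrho'|_{G_u}$.

It remains to check (i) and (ii) for the frontier $J'$. Condition (i) was ensured by advancing. The marked primes beyond $y_{J'}$ are the $u_i$ and $u_i'$, and they lie in distinct occupied windows. This is the first half of (ii). Finally, let $j\ge J'$ and let $v\in W_j$ split completely in $\Omega_1$. Then $v\notin S'$ and $g|_{G_v}=0$, so $v$ is trivial for $\varrho'$ by (9). By Proposition 2(c) and (10), there are at least $A_j$ such $v$. ∎

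*Proof of Theorem 2(b), existence.* Iterate Proposition 3, with frontiers tending to infinity. Modulo any fixed $\Gamma_N$ the homomorphisms $\varrho$ stabilize, so they have a limit $\rho:G_F\to\Gamma$. It is congruent to $\rho_0$ mod $\Gamma_{N_0-m}$. Hence it is surjective, congruent to $\rho_0$ mod $p^t$, and leaves $\chi$ unchanged.

Every place $v$ eventually receives a lift $\lambda_v$, whose conjugacy class never changes afterwards. The restriction $\rho|_{G_v}$ is conjugate to $\lambda_v$ modulo every $\Gamma_N$. By compactness it is conjugate to $\lambda_v$. This gives the condition at $S_0$, and shows that the ramified primes of $\rho$ are exactly the marked ones. By (i),
$$\pi_\rho(y_j)=A(y_j)\qquad(j\ge J_1).$$
So for large $k$, the numbers $l_k(\rho)$ and $a_k$ lie in the same interval $(y_j,y_{j+1}]$. Since $y_{j+1}/y_j\to1$, we get $l_k(\rho)\sim a_k$. ∎

The converse implication is the theorem of Khare and Rajan. Lemma 6 below includes a proof.

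*Proof of Theorem 1.* By Serre [Se], $\Gamma$ is open in $\mathrm{GL}_2(\mathbb Z_p)$. The construction applies with $\chi=\det$ and $L=p^a\mathfrak{sl}_2(\mathbb Z_p)$, and gives everything but the last assertion. For that we use the freedom in the unramified lifts, as in [KLR].

The group $\Gamma_N$ contains the elementary matrices with off-diagonal entry in $p^{N+a}\mathbb Z_p$. Using a lower triangular one, we find in any coset of $\Gamma_N$ a matrix whose lower left entry has valuation at most $N+a$. Using the upper triangular ones, we then see that the traces on the coset cover a full residue class mod $p^{2N+2a}$.

So at level $N$, for a prime $l>p^{4N+4a}$, an unramified lift can be chosen whose Frobenius has integer trace of absolute value less than $2\sqrt l$. Its determinant is $l$, so its eigenvalues are distinct. By Deuring's theorem [De], it is the rational Tate module of an elliptic curve over $\mathbb F_l$, and hence of one over $\mathbb Q_l$. To ensure that only such $l$ occur, put all primes up to $p^{4N_0+4a}$ into $S_0$, and take $y_{J'}\ge p^{4(N+1)+4a}$ in Proposition 3.

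In a special lift, Frobenius has determinant $l$ and conjugates $e_i$ to $le_i$. So, up to an unramified quadratic twist, the lift is a ramified extension of $\mathbb Q_p$ by $\mathbb Q_p(1)$. There is only one such representation up to isomorphism, and it comes from a Tate curve. At the primes of $S_1$ we use $E$ itself. ∎

*Proof of the Corollary.* Suppose first that $f$ is nondecreasing and unbounded, and put $a_k=\inf\{x\ge3:f(x)\ge k\}$. Then $f(x)-1\le A(x)\le f(x+1)$ for large $x$, so $(a_k)$ is admissible. The relation $l_k(\rho)\sim a_k$ gives $A(x')\le\pi_\rho(x)\le A(x'')$ for some $x'\sim x''\sim x$. This proves the second assertion.

For the first, apply the same construction to $f_1(x)=\log x+\sup_{x_0\le y\le2x}|f(y)|$, with $x_0$ large. Then $\pi_\rho(x)\ge f_1(x/2)-1\ge f(x)$ for large $x$. ∎

*What cannot be prescribed.* The following is essentially the argument of [KR].

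LEMMA 6. *Let $\rho$ be a semisimple $p$-adic representation of $G_F$, and let $\epsilon>0$. There is a finite Galois extension of $F$, and a union of conjugacy classes of density less than $\epsilon$ in its Galois group, that contains the Frobenius of all but finitely many primes ramified in $\rho$. In particular $\pi_\rho(x)=o(x/\log x)$.*

*Proof.* Replace $\rho$ by $\rho\oplus\chi$ and let $\Gamma$ be its image. Let $X$ be the set of $\gamma\in\Gamma$ such that $\chi(\gamma)$ is an eigenvalue of $\mathrm{Ad}\,\gamma$ on $\mathrm{Lie}\,\Gamma$. It is closed and stable under conjugation. By Lemma 1, it contains $\rho(\sigma_v)$ for all but finitely many ramified $v$.

With $z$ as in Lemma 2, each element of $\Gamma$ lies in at most $\dim\Gamma$ of the translates $Xz^i$, $i\in\mathbb Z$. So $X$ has Haar measure zero. Its image in a suitable finite quotient of $\Gamma$ therefore has density less than $\epsilon$. The last assertion follows from Chebotarev's theorem. ∎

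If $\rho$ is infinitely ramified, it follows that $(l_k(\rho))$ is admissible, and so is any nondecreasing sequence asymptotic to it. This completes the proof of Theorem 2.

PROPOSITION 4. *For every admissible $(a_k)$ there is a set $P$ of primes of $F$, whose $k$-th norm is asymptotic to $a_k$, with the following property. For every $p$, every semisimple $p$-adic representation of $G_F$ is unramified at infinitely many primes of $P$.*

*Proof.* There are countably many pairs consisting of a finite Galois extension of $F$ and a conjugacy class in its group. List them so that each occurs infinitely often. For each entry in turn, use Theorem A to choose a prime with that Frobenius class in a new, sufficiently distant occupied window. By (2) we can add further primes to obtain a set $P$ with exactly $A(y_j)$ members of norm at most $y_j$, for all large $j$.

By Lemma 6, for any semisimple $\rho$ one of the listed classes contains only finitely many ramified primes. That class contains infinitely many primes of $P$. ∎

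*Remark.* Our approximations $\varrho$ take values in quotients of $\Gamma$. The construction in [R] also exhibits its crystalline examples as limits of modular representations, a question we have not considered here.
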